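\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Characterization of Weight Functions for Throughput Optimality of
Queue-Based Random Access without Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random access scheduling of interfering queues is considered, in which a node
with backlog $q$ transmits with odds $e^{w(q)}$. Slowly growing weights $w$
have been known since 2009 to stabilize every admissible load, provided that
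the nodes also learn the largest backlog in the network. It has been
conjectured that this information is unnecessary. In this paper the conjecture
is proved, and the growth of $w$ that can be allowed is identified. For every
$n$ there is an $a_0>0$ such that each nondecreasing, unbounded, slowly varying
$w$ with $\limsup w(q)/\log q<a_0$ is throughput optimal on all interference
graphs with $n$ nodes. This includes polynomial odds $(1+q)^a$ with $a<a_0$,
for which the mean backlog is shown to be polynomial in the inverse distance to
capacity. Conversely, if $\liminf w(q)/\log q>1/k$, then a graph with $5k$ nodes
is transient under an admissible load. Hence, when $w(q)/\log q$ has a limit,
the local rule is throughput optimal on every graph if and only if the limit is
zero. The stability proof uses a random-time state-dependent drift criterion,
together with a quantizer of the weights that is rescaled at each stopping time.
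\end{abstract}

\section{Problem Formulation}

We study $n$ queues that share a medium under carrier-sense multiple access
(CSMA). Interference is described by a graph $G$ on $\{1,\dots,n\}$. A
\emph{schedule} is the indicator vector of an independent set of $G$, and
$\cS\subset\{0,1\}^n$ is the set of schedules. At time $t$ the schedule is
$\sigma(t)$ and the vector of backlogs is $Q(t)$. Node $i$ is \emph{active} if
$\sigma_i(t)=1$. We write $|q|=\sum_i|q_i|$, and logarithms are natural.

Each node has its own Poisson clock of rate one. If the clock of node $i$ rings
while a neighbor is active, nothing happens. Otherwise the node sets
\begin{equation}\label{rule}
\sigma_i=1 \ \text{ with probability }\ \frac{e^{w_i(t)}}{1+e^{w_i(t)}},
\qquad \sigma_i=0 \ \text{ otherwise.}
\end{equation}
The weight $w_i(t)$ is computed from the node's own backlog through a
\emph{weight function} $w:[0,\infty)\to[0,\infty)$. Two traffic models are used
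in the literature, and all theorems below hold for both.

\begin{itemize}
\item \textbf{Model M.} Packets arrive at node $i$ in a Poisson stream of rate
$\lambda_i$. An active node with a nonempty queue completes packets at rate one.
The weight is $w_i(t)=w(Q_i(t))$.
\item \textbf{Model F} \cite{RSS,SS}. At each positive integer time, one unit of
work arrives at node $i$ with probability $\lambda_i$. An active node drains its
queue at unit speed. The weight is $w_i(t)=w(Q_i(\lfloor t\rfloor))$.
\end{itemize}

All sources of randomness are independent, and paths are right-continuous. In
both models $X_t=(Q(t),\sigma(t))$, $t=0,1,2,\dots$, is a Markov chain. We call
$(0,0)$ the \emph{empty state}.

\begin{remark}
A node needs only its own backlog and one sensed bit, namely whether a neighbor
is transmitting. It does not know the graph, the arrival rates or any other
backlog.
\end{remark}

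We will use the following definitions.

\begin{defn}
The vector $\lambda\ge0$ has \emph{load at most $\rho$} if, coordinatewise, it is
at most $\rho$ times a convex combination of schedules. It is \emph{admissible}
if this holds for some $\rho<1$.
\end{defn}

\begin{defn}
A weight function is \emph{throughput optimal} on $G$ if $\{X_t\}$ is positive
Harris recurrent for every admissible $\lambda$. The network is \emph{transient}
if the chain, started from the empty state, has a positive probability of never
returning to it.
\end{defn}

\begin{defn}
A weight function is \emph{regular} if it is continuous, nondecreasing and
unbounded, and $w(2q)/w(q)\to1$ as $q\to\infty$.
\end{defn}

The functions $\log\log(q+e)$, $(\log(1+q))^{\alpha}$ and $a\log(1+q)$, with
$\alpha,a>0$, are regular. The last one gives the polynomial odds $(1+q)^a$.

Our aim is to decide which weight functions are throughput optimal. After a
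review of earlier work, Section~II states the stability results and Section~III
the converse. Section~IV extends stability to interference that is not pairwise.
The proofs are collected in Section~V, and Section~VI has concluding remarks.
The appendix, Section~VII, states the drift criterion that we use.

\subsection{Literature Review}

Tassiulas and Ephremides \cite{TE} showed that serving a schedule of maximum
weight stabilizes every admissible load. Schedules of nearly maximum weight are
enough \cite{ESP}. Finding either kind requires coordination, and CSMA offers a
way to avoid it. With the weights frozen, the stationary law of (\ref{rule}) is
\begin{equation}\label{gibbs}
\pi_w(\sigma)\ \propto\ \exp\Big(\sum_i w_i\sigma_i\Big),
\end{equation}
which concentrates on heavy schedules when the weights are large.

Jiang and Walrand \cite{JW}, and Ni, Tan and Srikant \cite{NTS}, built
throughput-optimal schemes on this observation, assuming that the schedule
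equilibrates before the weights move. The assumption was removed in \cite{JSSW}
by adapting the weights to measured arrival and service rates over suitably long
intervals.

For weights driven by the backlogs, it was removed by Rajagopalan, Shah and Shin
\cite{RSS} and by Shah and Shin \cite{SS}. With $w(q)=\log\log(q+e)$, the rule of
\cite{SS} is
\begin{equation}\label{floor}
w_i=\max\Big\{w(Q_i),\ \sqrt{w(Q_{\max})}\Big\},\qquad Q_{\max}=\max_jQ_j .
\end{equation}
The floor makes every weight move slowly, so that the law of the schedule tracks
(\ref{gibbs}). It also requires each node to learn $Q_{\max}$, at least
approximately. Ghaderi and Srikant \cite{GS} allowed $w(q)=\log(1+q)/g(q)$ with
$g$ increasing arbitrarily slowly, again with a floor that depends on $Q_{\max}$.

The authors of \cite{RSS,SS} conjectured that the floor can be dropped. Shah,
Shin and Tetali \cite{SST} obtained a throughput-optimal algorithm without
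messages by changing the rule: each node estimates the weights of its neighbors
from their transmissions. To our knowledge the conjecture for the plain rule
(\ref{rule}) has remained open. The difficulty is that a short queue changes its
weight much faster than the schedule equilibrates.

A second line of work concerns faster growth of $w$. Slowly growing odds force
very long queues near capacity \cite{BBL}, which makes polynomial odds
attractive. Ghaderi, Borst and Whiting \cite{GBW} showed, in a closely related
model, that superlinear odds can make a six-node network unstable. They suggested
that larger networks should behave in the same way for smaller exponents. For
small exponents, heavy-traffic limits on complete graphs were obtained in
\cite{CBMSW}, and fluid limits were studied in \cite{Castiel}. We know of no
result that gives throughput optimality on an arbitrary graph for any polynomial
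odds.

Our drift criterion comes from control over communication channels. Y\"uksel \cite{Yuk}
stabilizes an unstable linear system with a finite quantizer whose scale follows
the state. He verifies a drift inequality only at state-dependent stopping times,
using the criterion of \cite{YM}, which extends that of \cite{MT}. We use the
same criterion. Our quantizer resembles his in that its scale follows the state,
but it is a tool of the analysis and is not part of
the protocol.

The way we select the quantizer, in Lemma~\ref{quant}, is also borrowed.
Piecewise linear barriers whose slopes follow the logarithm of the state were
proposed for mass-action systems by Craciun \cite{Craciun}. To our recollection,
a selection lemma of the same form as ours, for power scales, underlies the
boundedness and permanence theorems of \cite{OAI}. Finite families of weight
vectors and functions defined through paths appear in the proof of positive
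recurrence for stochastic reaction networks in \cite{CC}; see also \cite{Peng}.
We prove the version that we need in full.

\subsection{Contributions of the Paper}

The paper answers two questions. \emph{Is the purely local rule throughput
optimal? How fast may its weights grow?} We establish the following.
\begin{itemize}
\item Every regular $w$ with $w(q)=o(\log q)$ is throughput optimal on every
graph. This proves the conjecture of \cite{RSS,SS}.
\item On each fixed graph, polynomial odds with a small enough exponent are
throughput optimal. The exponent does not depend on the load, and the mean
backlog is polynomial in $1/(1-\rho)$.
\item No positive exponent works on all graphs. This proves, for the rule
(\ref{rule}), the behavior suggested in \cite{GBW}.
\end{itemize}

\section{Stochastic Stability under Local Weights}

\subsection{Positive Harris Recurrence}

\begin{thm}\label{main}
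For every $n$ there is a number $a_0(n)>0$ with the following property. If $w$ is
regular and
\begin{equation}\label{growth}
\limsup_{q\to\infty}\frac{w(q)}{\log q}<a_0(n),
\end{equation}
then $w$ is throughput optimal on every graph with $n$ nodes.
\end{thm}

\textbf{Proof:} See the proof of Theorem~\ref{general} in
Section~\ref{proofmain}. \qed

\begin{cor}\label{cormain}
Every regular $w$ with $w(q)=o(\log q)$, and in particular $\log\log(q+e)$, is
throughput optimal on every graph. If $0<a<a_0(n)$, then $a\log(1+q)$ is
throughput optimal on every graph with $n$ nodes.
\end{cor}

The proof does not compare the law of the schedule with (\ref{gibbs}). Suppose
that the total backlog is $N$, and put $W=w(N)$. We regard $N$ as a zoom level
and quantize the vector $(w(Q_i)/W)_i$ to a point $r$ of a finite set. Both the
quantization error and the rapid changes in the weights of short queues are
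treated as an arbitrary disturbance. If the disturbance is below a tolerance that
depends on $r$, then the schedule maximizes $r\cdot\sigma$ \emph{exactly} for
almost all of the time (Lemma~\ref{occ}).

The quantizer is chosen so that each cell respects the tolerance of its own
point, and so that the points are the slopes of one convex piecewise linear
function (Lemma~\ref{quant}). That function has negative drift for every
$\rho<1$. Exact maximization is what allows polynomial odds: a fixed relative
error in the weight of the schedule would cost a fixed fraction of the capacity.

The function is valid only while the backlog is comparable to $N$. We therefore
stop at a random time, zoom to the new backlog, and apply Theorem~\ref{drift}.

\subsection{Finite Moments}

\begin{thm}\label{moments}
Under the conditions of Theorem~\ref{main}, let $\lambda$ have load at most
$\rho<1$, and let $\pi$ be the invariant law.
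\begin{enumerate}
\item[(i)] All moments of $|Q|$ under $\pi$ are finite.
\item[(ii)] If $w(q)=a\log(1+q)$ with $0<a<a_0(n)$, then
$\E_\pi|Q|\le C(1-\rho)^{-B}$, where $B$ and $C$ depend only on $n$ and $a$.
\end{enumerate}
\end{thm}

\textbf{Proof:} See Section~\ref{proofmain}. \qed

\begin{remark}
Part (ii) fails for every regular $w=o(\log q)$, by an argument in the spirit of
\cite{BBL}. Take one node in Model M with $\lambda=\rho\ge1/2$. In equilibrium
$\Prb(\sigma=1)\ge\rho$, and balancing activations with deactivations gives
$\E[\sigma/(1+e^{w(Q)})]\le1-\rho$. Since $\Prb(\sigma=1,\,Q\le4\E Q)\ge1/4$,
\[
1+e^{w(4\E Q)}\ge\frac1{4(1-\rho)} .
\]
Thus $\E Q$ grows faster than every power of $1/(1-\rho)$.
\end{remark}

\section{Instability under Logarithmic Weights}

Consider the graph on $\{0,1,2,3,4\}$ formed by the path $3-1-2-4$ and a vertex
$0$ adjacent to the other four. Let $G_k$ be obtained by replacing each vertex
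with a \emph{group} of $k$ mutually nonadjacent nodes. Two nodes in different
groups are adjacent if and only if the corresponding vertices are.

\begin{thm}\label{converse}
Let $w$ be any weight function with $\liminf_{q\to\infty}w(q)/\log q>1/k$. For
every sufficiently small $\eta>0$, the arrival rates $\lambda_i=(1-\eta)/3$ are
admissible on $G_k$ and the network is transient.
\end{thm}

\textbf{Proof:} See Section~\ref{proofconverse}. \qed

For example, $w(q)=\log(1+q)$ fails on a graph with ten nodes. The theorem also
shows that $a_0(5k)\le1/k$, so the dependence on $n$ in Theorem~\ref{main} cannot
be removed. With Corollary~\ref{cormain} it gives the following characterization.

\begin{cor}
Let $w$ be regular, and suppose that $w(q)/\log q\to a\in[0,\infty]$. Then $w$ is
throughput optimal on every graph if and only if $a=0$.
\end{cor}

\section{Higher Order Interference Constraints}

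Interference may involve more than two nodes at once, as when a bound is placed
on the total received power. Let $\cS\subset\{0,1\}^n$ be any set that contains
the unit vectors and is closed under changing a $1$ to a $0$. When its clock
rings, node $i$ applies (\ref{rule}) if setting $\sigma_i=1$ gives an element of
$\cS$, and otherwise does nothing. The definitions of Section~I are unchanged.

\begin{thm}\label{general}
Theorems~\ref{main} and~\ref{moments} hold for every such set $\cS$.
\end{thm}

\textbf{Proof:} See Section~\ref{proofmain}. \qed

\section{Proofs}

We work with a general $\cS$ as in Section~IV and put $M=|\cS|$. An admissible
$\lambda$ has $\lambda_i<1$ for all $i$. Two properties of the traffic models
will be used repeatedly. First,
\begin{equation}\label{P1}
Q_i(t)=Q_i(0)+\lambda_it-\int_0^t\sigma_i(s)1_{\{Q_i(s)>0\}}ds+\xi_i(t),
\qquad \E\sup_{t\le T}\xi_i(t)^2\le CT\quad(T\ge1),
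\end{equation}
with an absolute constant $C$. This is Doob's inequality, since $\xi_i$ is a
martingale in Model M and is within $1$ of a martingale in Model F. Second, for
integers $T\ge1$,
\begin{equation}\label{P2}
\sup_{t\le T}|Q(t)-Q(0)|\le Z(T),
\end{equation}
where $Z$ is a Poisson process of rate $2n$ in Model M and $Z(T)=2nT$ in Model F.
In both cases $\E Z(T)=2nT$ and $\E Z(T)^j\le(2nT+j)^j$, and
$\E[Z(T);Z(T)>3nT]$ is bounded in $T$.

\subsection{Occupation Time Analysis}

For $r\in[0,1]^n$ define
\[
H(r)=\max_{\sigma\in\cS}r\cdot\sigma,\qquad
O(r)=\{\sigma\in\cS:r\cdot\sigma=H(r)\}.
\]
Let $\delta(r)>0$ be the minimum of $1$ and the numbers $H(r)-r\cdot\sigma$ for
$\sigma\notin O(r)$. The next lemma places no restriction on how quickly the
weights change.

\begin{lem}\label{occ}
Let $r\in[0,1]^n$ and $W\ge0$. Let $\tau$ be a stopping time such that
\[
|w_i(t)-r_iW|\le\frac{\delta(r)}{4M}\,W\qquad\text{for all $i$ and all $t<\tau$.}
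\]
Then, for every initial state and every $T>0$,
\[
\E\int_0^{T\wedge\tau}1_{\{\sigma(t)\notin O(r)\}}dt
\le(8n)^M\big(e^{nW}+Te^{-\delta(r)W/2}\big).
\]
\end{lem}

\textbf{Proof:} Write $H,O,\delta$ for $H(r),O(r),\delta(r)$, and set
\[
K=2e^{\delta W/(4M)},\qquad \zeta=\frac1{2nK^2},\qquad
\mu(\sigma)=e^{Wr\cdot\sigma}.
\]
Join two schedules by an edge if they differ in one coordinate. The resulting
graph is connected, and its degrees are at most $n$. Give each edge the
conductance $\kappa(\sigma,\sigma')=\min\{\mu(\sigma),\mu(\sigma')\}\ge1$.

An allowed activation has rate in $[1/2,1]$, and the deactivation of node $i$ has
rate in $[e^{-w_i(t)}/2,\,e^{-w_i(t)}]$. Hence, before $\tau$, the rate from
$\sigma$ to a neighbor $\sigma'$ is within a factor $K$ of
$\kappa(\sigma,\sigma')/\mu(\sigma)$. Let $\cA_t$ be the generator of the
schedule with the rates in force at time $t<\tau$.

Define
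\[
v(\sigma)=\min\sum_{j=1}^{\ell}\frac{\zeta^j}{\kappa(\sigma_{j-1},\sigma_j)},
\]
where the minimum is over all self-avoiding paths $\sigma_0,\dots,\sigma_\ell$
with $\sigma_0\in O$ and $\sigma_\ell=\sigma$. Fix $\sigma$ and a minimizing
path. Its length satisfies $\ell<M$, and $\ell=0$ exactly when $\sigma\in O$.

Let $\sigma'$ be a neighbor of $\sigma$. If $\sigma'$ lies on the path, an
initial segment shows that $v(\sigma')\le v(\sigma)$. If it does not, the path
can be extended to $\sigma'$. In both cases
\[
v(\sigma')-v(\sigma)\le\zeta^{\ell+1}/\kappa(\sigma,\sigma').
\]
If $\ell\ge1$, deleting the last edge gives
\[
v(\sigma_{\ell-1})-v(\sigma)\le-\zeta^{\ell}/\kappa(\sigma,\sigma_{\ell-1}).
\]
Since $nK\zeta=1/(2K)$, it follows that
\[
\mu(\sigma)\cA_tv(\sigma)\le nK\zeta^{\ell+1}-K^{-1}\zeta^\ell1_{\{\ell\ge1\}}
\le\begin{cases}-\zeta^M/(2K),&\sigma\notin O,\\ 1/(2K),&\sigma\in O.\end{cases}
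\]

Put $u=2K\zeta^{-M}e^{W(H-\delta)}v$, and note that
$\zeta^{-M}=(8n)^Me^{\delta W/2}$. Off $O$ we have $\mu\le e^{W(H-\delta)}$, so
$\cA_tu\le-1$. On $O$ we have $\mu=e^{WH}$, so $\cA_tu\le(8n)^Me^{-\delta W/2}$.
Finally, $2Kv\le4K\zeta\le1$ gives $0\le u\le(8n)^Me^{nW}$. Dynkin's formula for
$u(\sigma(t))$ at time $T\wedge\tau$ proves the lemma. \qed

\subsection{An Adaptive Quantizer for the Weights}

Let $w$ be regular. For a real zoom level $N$, put $W=w(N)$ and
\[
p_i=\frac{w(q_i)}{W},\qquad \Delta(s)=\min\{x\ge0:w(x)\ge sW\},\quad 0<s\le1 .
\]
Asymptotic notation refers to $N\to\infty$ and is uniform in $q$. For fixed $s$
we have $\Delta(s)\to\infty$, and $w(\Delta(s))=sW$ for large $N$. Also
$\Delta(1)\le N$, and $p_i<s$ implies $q_i<\Delta(s)$. Regularity gives
$w(Cx)/w(x)\to1$ for each $C>0$. Therefore
\begin{equation}\label{S1}
q_i\le C\Delta(s)\ \Rightarrow\ p_i\le s+o(1),\qquad
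q_i\ge\Delta(s)/C\ \Rightarrow\ p_i\ge s-o(1),
\end{equation}
and consequently
\begin{equation}\label{S2}
\Delta(s')=o(\Delta(s))\qquad\text{whenever }0<s'<s\le1 .
\end{equation}

A \emph{label} is a pair $(r,c)$. Its \emph{slope} $r$ is a fixed vector. Its
\emph{offset} $c$ is a formal finite combination, with nonnegative coefficients,
of the symbols $\Delta(s)$, $0<s<1$. Once $w$ and $N$ are given, the label
defines the affine function $r\cdot q+c$. In a finite family of labels with
pointwise maximum $F$, a label is \emph{$\gamma$-active at $q$} if
\[
r\cdot q+c\ge F(q)-\Delta(\gamma).
\]

\begin{lem}\label{quant}
Let $I$ be a finite set, let $h\in(0,1]$, and let $\eps:[0,h]^I\to(0,\infty)$ be
an arbitrary function. There are a finite family $\cF$ of labels with slopes in
$[0,h]^I$ and numbers $\gamma,h'\in(0,h)$, none depending on $w$, with the
following property. For every regular $w$, all large $N$ and all
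$q\in[0,\infty)^I$:
\begin{enumerate}
\item[(i)] the maximum $F$ of the family satisfies $0\le F(q)-h|q|\le\Delta(h')$;
\item[(ii)] every label $(r,c)$ that is $\gamma$-active at $q$ satisfies
\begin{equation}\label{valid}
|\min(p_i,h)-r_i|<\eps(r)\qquad\text{for all }i\in I .
\end{equation}
\end{enumerate}
\end{lem}

\textbf{Proof:} We use induction on $d=|I|$. For $d=0$ take one label with offset
zero. Let $d\ge1$, and write $\bar p=\max_i\min(p_i,h)$.

\emph{Step 1: a family for each value of $\bar p$.} For each $s\in[0,h]$ we
construct a finite family $\cL_s$, with maximum $F_s$, and numbers
$\eta_s,\gamma_s>0$ such that, for large $N$:
\begin{enumerate}
\item[(a)] $F_0=0$, and for $s>0$ we have $2\eta_s<s$ and
$0\le F_s(q)-s|q|\le\Delta(s-2\eta_s)$;
\item[(b)] if $|\bar p-s|<\eta_s$, then every label that is $\gamma_s$-active at
$q$ in $\cL_s$ satisfies (\ref{valid}).
\end{enumerate}
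For $s=0$ take the single label $(0,0)$, with $\eta_0=\eps(0)$ and
$\gamma_0=h/2$.

Let $s>0$. We build a family $\cF_J$ for each proper subset $J$ of $I$, in order
of increasing size, together with numbers
\[
0=h_0<u_1<b_1<h_1<u_2<\dots<h_{d-1}<u_d<s .
\]
The family $\cF_\emptyset$ consists of the label $((s,\dots,s),0)$. Suppose that
the families with $|J|<k$ have been built. Choose $u_k\in(h_{k-1},s)$ so that
\begin{equation}\label{uk}
s-u_k<\eps(r)\qquad\text{for every slope $r$ in those families.}
\end{equation}
If $k=d$, stop. Otherwise choose $h_k\in(u_k,s)$. For each $J$ of size $k$, apply
the induction hypothesis to $J$ and $h_k$, with the function $\eps$ evaluated
after extending the slope by the value $s$ outside $J$. Choose $b_k\in(u_k,h_k)$
larger than all the numbers $h'$ so obtained. To form $\cF_J$, extend the slopes
in this way and add $\Delta(b_k)$ to each offset.

Let $\Phi_J(q)$ be the maximum of $\cF_J$ minus $s|q|$. Then $\Phi_\emptyset=0$.
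By the inductive form of (i) and by (\ref{S2}),
\begin{equation}\label{Phi}
\Phi_J(q)=(1+o(1))\Delta(b_k)-(s-h_k)\sum_{j\in J}q_j,\qquad |J|=k\ge1 .
\end{equation}
Let $\cL_s$ be the union of the families $\cF_J$. Take $\eta_s<(s-u_d)/2$, and
take $\gamma_s$ smaller than $u_1$ and than every $\gamma$ supplied by the
induction. Property (a) follows from (\ref{Phi}) and (\ref{S2}).

To prove (b), let $|\bar p-s|<\eta_s$, and let $(r,c)\in\cF_J$ be
$\gamma_s$-active in $\cL_s$, with $|J|=k$. Then
$\Phi_J(q)\ge-\Delta(\gamma_s)$. By (\ref{Phi}) and (\ref{S1}), every $j\in J$
has $p_j\le b_k+o(1)<h_k$. The label is also $\gamma_s$-active within $\cF_J$, so
the induction hypothesis gives (\ref{valid}) for $j\in J$.

Now let $i\notin J$, so that $r_i=s$. We claim that $p_i>u_{k+1}$. If $k+1=d$,
this holds because $\bar p>u_d$, while $p_j<u_d$ on $J$. Suppose that $k+1<d$ and
$p_i\le u_{k+1}$. Then every $j\in J\cup\{i\}$ has $p_j\le u_{k+1}<b_{k+1}$, and
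hence $q_j=o(\Delta(b_{k+1}))$. By (\ref{Phi}),
\[
\Phi_{J\cup\{i\}}(q)=(1+o(1))\Delta(b_{k+1})>\Phi_J(q)+\Delta(\gamma_s).
\]
This contradicts activity and proves the claim. Thus
$u_{k+1}<\min(p_i,h)<s+\eta_s$. By (\ref{uk}), both $s-u_{k+1}$ and $\eta_s$ are
less than $\eps(r)$. This gives (\ref{valid}) for $i$.

\emph{Step 2: joining the families.} Let $U_s=(s-\eta_s,s+\eta_s)$. Decreasing
$\eta_s$ preserves (a) and (b), so we may assume that $h\notin U_s$ for $s<h$.
Also $0\notin U_s$ for $s>0$. Choose a minimal finite subcover of $[0,h]$. Its
centers are
\[
0=s_1<s_2<\dots<s_m=h .
\]
By minimality no interval contains another, so the left and right endpoints are
ordered as the centers are, and consecutive intervals overlap. Choose
$v_j\in(s_j,s_{j+1})\cap U_{s_j}\cap U_{s_{j+1}}$ for $1\le j<m$. Put $v_0=0$ and
$v_m=h$. Then $[v_{j-1},v_j]\subset U_{s_j}$.

Let $\cF$ be the union over $j$ of the families $\cL_{s_j}$, with the offsets of
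the $j$th family increased by
\[
C_j=\sum_{l=j}^{m-1}(s_{l+1}-s_l)\Delta(v_l).
\]
With $\theta_j=F_{s_j}(q)-s_j|q|\ge0$, we have
$F(q)=\max_j\{s_j|q|+C_j+\theta_j\}$. Property (i) follows from (a) and
(\ref{S2}), for any $h'<h$ larger than $v_{m-1}$ and all the numbers
$s_j-2\eta_{s_j}$.

Take $\gamma$ smaller than $v_1$ and all the $\gamma_{s_j}$. Suppose that a label
of the $j$th family is $\gamma$-active in $\cF$. Comparison with the families
$j+1$ and $j-1$, when they exist, gives
\begin{align*}
(s_{j+1}-s_j)\big(|q|-\Delta(v_j)\big)&\le\theta_j+\Delta(\gamma)=o(\Delta(v_j)),\\
(s_j-s_{j-1})\big(\Delta(v_{j-1})-|q|\big)&\le\theta_j+\Delta(\gamma)=o(\Delta(v_{j-1})).
\end{align*}
Here we used (a) and $s_j-2\eta_{s_j}<v_{j-1}$. By (\ref{S1}),
\[
v_{j-1}-o(1)\le\bar p\le v_j+o(1),
\]
so $\bar p\in U_{s_j}$ for large $N$. The label is also $\gamma_{s_j}$-active
within $\cL_{s_j}$, and (b) gives (ii).

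None of the choices involved $w$. Only the threshold on $N$ depends on it. \qed

\subsection{Proof of Theorem \ref{general}}\label{proofmain}

For $r\in[0,1]^n$ let $r_*$ be its smallest positive coordinate, with $r_*=1$ if
$r=0$. Apply Lemma~\ref{quant} with $I=\{1,\dots,n\}$, $h=1$ and
\[
\eps(r)=\min\Big\{\frac{\delta(r)}{12M},\ \frac{r_*}4\Big\}.
\]
Decrease $\gamma$ so that $\gamma\le\eps(r)$ for each of the finitely many slopes
in $\cF$. Define $a_0(n)$ to be the minimum of $\gamma/(n+1)$ over the finitely
many sets $\cS\subset\{0,1\}^n$ allowed in Section~IV.

Let $w$ be regular and satisfy (\ref{growth}). At zoom level $N$ we use windows
of length
\[
T=\lceil e^{(n+1)W}\rceil .
\]
By (\ref{growth}), $\limsup w(T)/W<\gamma$. Together with (\ref{S2}), this gives
\begin{equation}\label{Tsmall}
T=o(\Delta(\gamma)).
\end{equation}

\begin{lem}\label{window}
There are $N_1$, $C_1$ and $\beta>0$, not depending on $\lambda$, with the
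following property. If $\lambda$ has load at most $\rho<1$, if $N\ge N_1$, and if
the initial backlog $q$ satisfies $N/2\le|q|\le2N$, then
\[
\E F(Q(T))-F(q)\le-T\Big(\frac{1-\rho}2-C_1e^{-\beta W}\Big).
\]
\end{lem}

\textbf{Proof:} Let $R$ be the set of slopes of the labels that are
$\gamma$-active at $q$. Let $\tau$ be the first time at which $|Q(t)-q|>3nT$.

We first show that, for large $N$ and $t<\tau$,
\begin{equation}\label{near}
|w(Q_i(t))-w(q_i)|\le\gamma W .
\end{equation}
If $q_i\le\Delta(\gamma)/2$, then (\ref{Tsmall}) puts both backlogs below
$\Delta(\gamma)$, and both weights lie in $[0,\gamma W]$. Otherwise
$Q_i(t)/q_i\in[1/2,2]$, and regularity shows that the difference is
$o(w(2N))=o(W)$. This proves (\ref{near}).

Since $|q|\le2N$, we have $p_i\le1+o(1)$. Hence (\ref{valid}) and (\ref{near})
give
\begin{equation}\label{tol}
|w(Q_i(t))-r_iW|\le3\eps(r)W,\qquad r\in R,\quad t<\tau .
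\end{equation}
We draw three conclusions for $r\in R$ and large $N$.
\begin{itemize}
\item Lemma~\ref{occ} applies to $r$ and $\tau$, in either traffic model.
\item If $r_i>0$ and $t<\tau$, then $w(Q_i(t))\ge r_iW/4>w(0)$, so $Q_i(t)>0$.
\item Some $q_i$ is at least $N/(2n)$ and has $p_i\ge1-o(1)$. Thus
$H(r)\ge r_i\ge1/2$, and $H(r)-r\cdot\lambda\ge(1-\rho)H(r)\ge(1-\rho)/2$.
\end{itemize}

Consider the event $\Omega=\{Z(T)\le3nT\}$, on which $\tau\ge T$. The function
$F$ and all its affine pieces are $1$-Lipschitz for $|\cdot|$. On $\Omega$, a
label that attains the maximum at $Q(T)$ is therefore within
$6nT\le\Delta(\gamma)$ of the maximum at $q$, and its slope belongs to $R$. By
(\ref{P1}) and the last two conclusions, on $\Omega$,
\begin{align*}
F(Q(T))-F(q)&\le\max_{r\in R}\,r\cdot(Q(T)-q)\\
&\le-\frac{1-\rho}2\,T
+n\sum_{r\in R}\int_0^{T\wedge\tau}1_{\{\sigma(t)\notin O(r)\}}dt+|\xi(T)| .
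\end{align*}
Off $\Omega$ the increment of $F$ is at most $Z(T)$.

Take expectations, and let $\beta$ be the minimum of $\delta(r)/2$ over the
slopes in $\cF$. By Lemma~\ref{occ} and the choice of $T$, the sum contributes
$O(Te^{-\beta W})$. By (\ref{P1}), $\E|\xi(T)|=O(\sqrt T)=O(Te^{-W})$. Finally,
$T\,\Prb(\Omega^c)$ and $\E[Z(T);\Omega^c]$ are bounded. All these estimates are
uniform in $\lambda$, and the lemma follows. \qed

\medskip
\emph{Small sets.} Fix $N_0$, and start from any state with $|q|\le N_0$.
Consider the following event over a fixed, sufficiently long, integer time. No
work arrives, and the active nodes switch off. The nodes then take turns to
switch on, empty their queues and switch off, and no other clock rings. Since
$\lambda_i<1$ and the weights stay at most $w(N_0)$, the probability of this
event is bounded away from zero. It ends in the empty state, so $\{|q|\le N_0\}$
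is small. The empty state also returns to itself in one step with positive
probability. Hence $\{X_t\}$ is aperiodic, and irreducible with respect to the
point mass at the empty state.

\medskip
\emph{Stopping times.} Fix an integer $k\ge2$, and put
\[
\alpha=\frac{1-\rho}{576\cdot2^kn^2}.
\]
Choose $N_0\ge\max(N_1,2)$ so that every $N\ge N_0$ satisfies
\begin{equation}\label{N0}
C_1e^{-\beta W}\le\frac{1-\rho}4,\qquad \alpha N\ge\max(2T,k),\qquad
\Delta(h')\le\frac{(1-\rho)\alpha N}{32}.
\end{equation}
This is possible because $T$ and $\Delta(h')$ are $o(N)$.

If the initial backlog has $|q|<N_0$, let $\tau_1=1$. Otherwise zoom to $N=|q|$,
put $J=\lfloor\alpha N/T\rfloor$, and let
\[
\tau_1=T\min\big\{j\ge1:\ j=J\ \text{ or }\ |Q(jT)|\notin[N/2,2N]\big\}.
\]
Define $\tau_2,\tau_3,\dots$ by repeating this rule from the state reached.

Suppose that $N=|q|\ge N_0$. By (\ref{P2}) and Markov's inequality,
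\[
\Prb(\tau_1<JT)\le\Prb(Z(JT)>N/2)\le4n\alpha\le1/2 .
\]
Since $JT\ge\alpha N/2$, we get $\E\tau_1\ge\alpha N/4$. By Lemma~\ref{window}
and (\ref{N0}), the sequence $F(Q(jT))+(1-\rho)jT/4$ is a supermartingale up to
time $\tau_1$. Put $Y=|Q(\tau_1)|-N$. Optional stopping and
Lemma~\ref{quant}(i) give
\[
\E Y\le\Delta(h')-\frac{1-\rho}4\,\E\tau_1\le-\frac{(1-\rho)\alpha N}{32}.
\]
Moreover $|Y|\le Z(JT)$, and $\E Z(JT)^j\le(3n\alpha N)^j$ for $j\le k$.
Expanding $(N+Y)^k$, we obtain
\begin{equation}\label{d1}
\E|Q(\tau_1)|^k\le N^k\Big(1-\frac{(1-\rho)\alpha}{32}+2^k(3n\alpha)^2\Big)
=(1-\alpha')N^k,\qquad \alpha'=\frac{(1-\rho)\alpha}{64}.
\end{equation}
By Minkowski's inequality,
\begin{equation}\label{d2}
\E\sum_{t=0}^{\tau_1-1}(1+|Q(t)|)^{k-1}
\le\alpha N\,\E\big(1+N+Z(JT)\big)^{k-1}\le\alpha N(2N)^{k-1}\le N^k .
\end{equation}

We apply Theorem~\ref{drift} with the small set $\mathcal C=\{|q|<N_0\}$ and
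\[
V=|q|^k/\alpha',\qquad f=(1+|q|)^{k-1},\qquad
D=\begin{cases}|q|^k&\text{off }\mathcal C,\\ f&\text{on }\mathcal C.\end{cases}
\]
Off $\mathcal C$ its hypotheses are (\ref{d1}) and (\ref{d2}). On $\mathcal C$
they hold with
\[
b=(1+N_0)^{k-1}+\E(N_0+Z(1))^k/\alpha' .
\]
Thus $\{X_t\}$ is positive Harris recurrent, and $\E_\pi(1+|Q|)^{k-1}\le b$ by
Lemma~\ref{pib}. Since $k$ was arbitrary, this proves Theorem~\ref{main} and
Theorem~\ref{moments}(i) for $\cS$.

For Theorem~\ref{moments}(ii), take $k=2$ and $w(q)=a\log(1+q)$. Then
\[
e^{-\beta W}=(1+N)^{-a\beta},\qquad T\le2(1+N)^{\gamma},\qquad
\Delta(h')\le(1+N)^{h'},
\]
with $\gamma,h'<1$. Hence (\ref{N0}) holds with $N_0$ equal to a constant times a
power of $1/(1-\rho)$. Since $\alpha'$ is a constant times $(1-\rho)^2$, the
number $b$ is also bounded by a constant times a power of $1/(1-\rho)$. \qed

\subsection{Proof of Theorem \ref{converse}}\label{proofconverse}

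As in \cite{GBW}, the instability comes from a schedule that wastes capacity and,
once entered, persists for a time comparable to the backlog.

Let $0<\eta\le10^{-6}$. The sets of groups $\{0\}$, $\{1,4\}$ and $\{2,3\}$ are
schedules, and their average gives each node the rate $1/3$. The arrival rates
are therefore admissible. Say that a group is \emph{on} if at least one of its
nodes is active. Let $m_g(t)$ be the smallest backlog in group $g$, and put
\[
L(t)=m_0(t)+m_1(t)+m_2(t).
\]
Start from any state with $L(0)=N$, and let $T=\lceil25N\rceil$. Asymptotic
statements refer to $N\to\infty$ with $k$ and $\eta$ fixed, and are uniform in
the initial state.

\begin{lem}\label{stick}
Let $g$ be a group and $\tau$ a stopping time. Say that a \emph{fault} occurs if
$g$ is on at $\tau$ and goes off at some $t\le\tau+N$, although $m_g\ge N/1000$
throughout $[\tau,t]$. The probability of a fault is $o(1)$, uniformly in $\tau$.
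\end{lem}

\textbf{Proof:} Choose $a$ with $1/k<a<\liminf w(q)/\log q$. For large $N$, while
$m_g\ge N/1000$, each node of $g$ deactivates at rate at most $N^{-a}$. In Model
F this uses $Q_i(\lfloor t\rfloor)\ge Q_i(t)$. While $g$ is on, all its neighbors
are inactive, so each inactive node of $g$ activates at rate at least $1/2$.

Let $j$ be the number of inactive nodes in $g$, and let $A=N^a/(4k)\ge2$. For
$1\le j<k$ the drift of $A^j$ is at most
\[
A^j\big(kN^{-a}A-\tfrac12(1-A^{-1})\big)\le0 .
\]
For $j=0$ it is at most $1/4$. Stop when $j=k$, when $m_g<N/1000$, or at time
$\tau+N$. Dynkin's formula bounds the probability of a fault by
$(A^{k-1}+N/4)/A^k$, which tends to zero because $ka>1$. \qed

\medskip
\emph{Bounds along sample paths.} Let $\Omega$ be the event that
$|\xi_i(t)|\le\eta N$ for all $i$ and $t\le T$. By (\ref{P1}),
$\Prb(\Omega^c)=O(1/N)$. Let $B_g(s,t)$ be the time in $[s,t]$ during which group
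$g$ is on. On $\Omega$, for $0\le s\le t\le T$,
\begin{equation}\label{mg}
m_g(t)\ge m_g(s)+\frac{1-\eta}3(t-s)-B_g(s,t)-2\eta N .
\end{equation}
At most one of the groups $0,1,2$ is on at any time. Let $I(s,t)$ be the time in
$[s,t]$ during which none of them is on. Summing (\ref{mg}) and using $T\le26N$
gives
\begin{equation}\label{Lb}
L(t)\ge L(s)+I(s,t)-32\eta N .
\end{equation}

Call the event $\Omega\cap\{L(T)\ge1.001N\}$ a \emph{success}. On $\Omega$, each
of the following implies success:
\begin{enumerate}
\item[(A)] one of the groups $0,1,2$ is off throughout a subinterval of $[0,T]$
of length $8N$;
\item[(B)] $I(0,T)\ge N/800$.
\end{enumerate}
Indeed, in case (A), (\ref{mg}) gives $L\ge2N-2\eta N$ at the end of the
subinterval, and (\ref{Lb}) applies from there. In case (B), (\ref{Lb}) applies
directly.

\medskip
\emph{The probability of success.} Choose $g\in\{0,1,2\}$ with $m_g(0)\ge N/3$.
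Let $\tau_1$ be the first time at which $g$ is on. Let $\tau_2$ be the first time
from $\tau_1$ onward at which group $0$ is on. Let $\tau_3$ be the first time
after $\tau_2$ at which group $0$ is off. At $\tau_3$ all nodes are inactive.

Fix one node in group $3$ and one in group $4$. Say that the \emph{race is won}
if, during $(\tau_3,\tau_3+1]$, the clocks of these two nodes ring once each, no
other clock rings, and both nodes activate. Given the past at a finite $\tau_3$,
this has probability at least $e^{-5k}/4$.

Apply Lemma~\ref{stick} to $g$ at $\tau_1$, to group $0$ at $\tau_2$, and to
groups $3$ and $4$ at $\tau_3+1$. With probability at least $e^{-5k}/4-o(1)$, the
event $\Omega$ holds, none of these four faults occurs, and either
$\tau_3=\infty$ or the race is won. We show that success then follows.

If one of the waits $\tau_1$, $\tau_2-\tau_1$, $\tau_3-\tau_2$ exceeds $8N$, the
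first such wait gives (A), for group $g$, $0$ or $1$ respectively. Otherwise
$\tau_3\le24N$, and repeated use of (\ref{mg}) gives the following, for large
$N$.
\begin{itemize}
\item We have $m_g(\tau_1)\ge N/4$. If $g\ne0$, then $m_g$ stays above $N/1000$
for a further time $N/8$. Thus $g$ stays on, and group $0$ stays off, for that
long. Whether or not $g=0$, it follows that $m_0(\tau_2)\ge N/40$.
\item In the same way, group $0$ stays on for a time at least $N/80$ after
$\tau_2$. Hence $m_3(\tau_3)$ and $m_4(\tau_3)$ are at least $N/320-2\eta N$.
\item Both $m_3$ and $m_4$ then stay above $N/1000$ until time
$\tau_3+1+N/800\le T$. Groups $3$ and $4$ are on at $\tau_3+1$, so they stay on
for a further time $N/800$.
\end{itemize}
While groups $3$ and $4$ are both on, groups $0,1,2$ are all off. This is (B).
For large $N$, the probability of success is therefore at least $P_k=e^{-5k}/8$,
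a number that does not depend on $\eta$.

\medskip
\emph{Drift at a random time.} Let $T'$ be the minimum of $T$ and the first
integer time at which $L<N/2$. On $\Omega$, (\ref{Lb}) gives $T'=T$ and
$L(T)\ge(1-32\eta)N$. Put $U=(1+L)^{-1/2}\le1$. Since $\Prb(\Omega^c)=o(U(0))$,
\[
\E U(T')\le U(0)\Big((1-P_k)(1-32\eta)^{-1/2}+P_k\,(1.001)^{-1/2}+o(1)\Big).
\]
For all sufficiently small $\eta$, the two constant terms sum to less than one.
Then there is an $N_0\ge1$ such that $\E U(T')\le U(0)$ whenever $L(0)\ge N_0$.

Start with $L(0)>N_0$, and repeat the rule defining $T'$ until a block ends with
$L<N_0$. The values of $U$ at the ends of the blocks form a nonnegative
supermartingale. The probability that the procedure ever stops is therefore at
most $U(0)(1+N_0)^{1/2}<1$. If it never stops, $L$ is positive at all integer
times.

Finally, start from the empty state. With positive probability no clock rings,
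and every node receives work in every unit of time, until $L>N_0$. Hence the
network is transient. \qed

\section{Concluding Remarks}

The local rule (\ref{rule}) needs no information about other queues to achieve
the full capacity region. Among regular weights for which $w(q)/\log q$ has a
limit, those that work on all graphs are exactly the sublogarithmic ones. A bound
on the number of nodes is enough to allow polynomial odds, and with them a mean
backlog that is polynomial in $1/(1-\rho)$.

Three matters are not settled here. The number $a_0(n)$ comes from a compactness
argument, so we have no useful lower bound on it, and we do not determine the
largest stable exponent for a given graph. Weights with
$0=\liminf w(q)/\log q<\limsup w(q)/\log q$ are not fully classified. Finally,
our models assume instantaneous carrier sensing and have no collisions.

\section{Appendix: Random-Time State-Dependent Drift Criteria}

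Let $\{X_t\}$ be a Markov chain on a locally compact, complete, separable metric
space, with natural filtration $\{\mathcal G_t\}$. A set is \emph{small} if, for
some $m\ge1$, the $m$-step transition laws from all its points dominate one
nonzero measure. Let $0=\tau_0<\tau_1<\cdots$ be finite stopping times. The
following criterion is due to Y\"uksel and Meyn \cite{YM}; it is also stated in
the appendix of \cite{Yuk}.

\begin{thm}\label{drift}
Suppose that the chain is $\varphi$-irreducible and aperiodic. Let $V\ge0$,
$D\ge1$ and $f\ge1$ be finite measurable functions, $\mathcal C$ a small set and
$0\le b<\infty$. Assume that, for all $z\ge0$,
\begin{align*}
\E[V(X_{\tau_{z+1}})\mid\mathcal G_{\tau_z}]
&\le V(X_{\tau_z})-D(X_{\tau_z})+b\,1_{\{X_{\tau_z}\in\mathcal C\}},\\
\E\Big[\sum_{t=\tau_z}^{\tau_{z+1}-1}f(X_t)\,\Big|\,\mathcal G_{\tau_z}\Big]
&\le D(X_{\tau_z}).
\end{align*}
Then the chain is positive Harris recurrent, its invariant law $\pi$ satisfies
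$\pi(f)<\infty$, and $m^{-1}\sum_{t<m}f(X_t)\to\pi(f)$ almost surely from every
initial state.
\end{thm}

We also need the following bound.

\begin{lem}\label{pib}
Under the hypotheses of Theorem~\ref{drift}, $\pi(f)\le b$.
\end{lem}

\textbf{Proof:} Fix an initial state $x$ and an integer $m\ge1$. Let
$z^*=\min\{z:\tau_z\ge m\}$, so that $z^*\le m$. The sequence
$V(X_{\tau_z})+\sum_{j<z}(D(X_{\tau_j})-b)$ is a supermartingale. Stopping it at
$z^*$ and using the second hypothesis gives
\[
\E\sum_{t<m}f(X_t)\le\E\sum_{j<z^*}D(X_{\tau_j})\le V(x)+bm .
\]
Divide by $m$ and apply Fatou's lemma. \qed

\end{document}
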